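\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tvarphi}{\widetilde{\varphi}}
\newcommand{\Sspace}{C_\dag^{1,\gamma}(\R)}
\newcommand{\partn}[1]{\par\smallskip\noindent\textbf{#1.}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Phase transitions in temperature: a short proof]{Phase transitions in temperature for intermittent maps: a short proof}
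\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsc{Coronel}, \textsc{Inoquio-Renteria}, and \textsc{Rivera-Letelier} used maximizing measures to characterize the potentials in \textsc{Sarig}'s class for which a \textsc{Manneville--Pomeau} map has a phase transition in temperature. We give a short proof of their Main Theorem, with the same constants, and of its consequences. Two operations on binary words, deleting a block and inserting a symbol, take the place of the inducing scheme and the iterated function systems of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

For a mixing expanding map and a \textsc{H\"older} continuous potential, the pressure depends analytically on the temperature. A neutral fixed point can destroy this property, because the \textsc{Dirac} mass at that point may become an equilibrium state at low temperatures. This happens for the geometric potential of a \textsc{Manneville--Pomeau} map~\cite{PS92}, and \textsc{Sarig} studied the phenomenon for potentials that behave like a power of~$x$ near the fixed point~\cite{Sar01}. \textsc{Coronel}, \textsc{Inoquio-Renteria}, and \textsc{Rivera-Letelier} showed in~\cite{CIR25} that the answer also involves a global condition, which comes from ergodic optimization.

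This note gives a short proof of their results. It uses only textbook ergodic theory and two classical theorems on linear operators, recalled in~\S\ref{ss:analytic}.

\subsection{Phase transitions in temperature}

Fix $\alpha>0$. The \textsc{Manneville--Pomeau} map $f\colon[0,1]\to[0,1]$ sends~$x$ to $x+x^{1+\alpha}$ if this number is at most~$1$, and to $x+x^{1+\alpha}-1$ if it is not. Write~$\sM$ for the set of its invariant \textsc{Borel} probability measures and~$h_\mu$ for entropy. A \emph{potential} is a continuous function $\varphi\colon[0,1]\to\R$, and its \emph{pressure} is
\[
P(\varphi)\coloneqq\sup_{\mu\in\sM}\Big(h_\mu+\int\varphi\dd\mu\Big).
\]
The \emph{equilibrium states} of~$\varphi$ are the measures attaining this supremum, and its \emph{maximizing measures} are those attaining $\sup_{\mu\in\sM}\int\varphi\dd\mu$. The potential has a \emph{phase transition in temperature} if $\beta\mapsto P(\beta\varphi)$ fails to be real-analytic somewhere in $(0,+\infty)$.

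For $\gamma>0$, the space~$\Sspace$ consists of the potentials that are of class~$C^1$ on $(0,1]$ and have a finite \emph{leading coefficient}
$\ell(\varphi)\coloneqq\lim_{x\to0^+}\varphi'(x)/(\gamma x^{\gamma-1})$.
With $\|\cdot\|$ denoting the uniform norm, put
\[
|\varphi|_{1,\gamma}\coloneqq\sup_{x\in(0,1]}\frac{|\varphi'(x)|}{\gamma x^{\gamma-1}}
\quad\text{and}\quad
\|\varphi\|_{1,\gamma}\coloneqq\|\varphi\|+|\varphi|_{1,\gamma}.
\]
Integration gives
\begin{equation}\label{e:integrated}
|\varphi(x)-\varphi(y)|\le|\varphi|_{1,\gamma}|x^\gamma-y^\gamma|
\quad\text{and}\quad
\varphi(x)-\varphi(0)=(\ell(\varphi)+o(1))x^\gamma\ \text{ as } x\to0^+.
\end{equation}
In particular, these potentials are \textsc{H\"older} continuous.

\begin{theo}[{\cite[Theorems~1 and~2]{CIR25}}]\label{t:one}
For all $\gamma>0$ and~$\varphi$ in~$\Sspace$, we have:
\begin{enumerate}
\item[1.] When $\gamma\le\alpha$ and $\ell(\varphi)>0$, the measure~$\delta_0$ does not maximize~$\varphi$.
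\item[2.] When $\gamma\le\alpha$ and $\ell(\varphi)<0$, the potential~$\varphi$ has a phase transition in temperature provided~$\delta_0$ is its only maximizing measure.
\item[3.] When~$\varphi$ has a phase transition in temperature, $\delta_0$ is its only maximizing measure, and either $\gamma<\alpha$ and $\ell(\varphi)\le0$, or $\gamma=\alpha$ and $\ell(\varphi)<0$.
\end{enumerate}
\end{theo}

\subsection{Robust phase transitions in temperature}

A property of~$\varphi$ holds \emph{robustly} if it holds on a neighborhood of~$\varphi$ for the norm $\|\cdot\|_{1,\gamma}$.

\begin{theo}[{\cite[Theorem~3]{CIR25}}]\label{t:two}
For~$\gamma$ in $(0,\alpha]$ and~$\varphi$ in~$\Sspace$, these properties are equivalent:
\begin{enumerate}
\item[1.] Robustly, $\varphi$ has a phase transition in temperature.
\item[2.] Robustly, $\delta_0$ is the only maximizing measure of~$\varphi$.
\item[3.] $\varphi$ has a phase transition in temperature and $\ell(\varphi)<0$.
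\end{enumerate}
\end{theo}

Both theorems rest on the Main Theorem of~\cite{CIR25}, stated in~\S\ref{s:main}. It is an effective criterion, in which only the measures supported at an explicit distance from~$0$ have to be tested.

\subsection{The Key Lemma and the analyticity of the pressure}

The pressure is real-analytic at every~$\beta$ for which $P(\beta\varphi)>\beta\varphi(0)$, see Proposition~\ref{p:analytic}. To verify this inequality, we use the following.

\begin{keylemma}
If $\gamma>0$ and~$\psi$ is in~$\Sspace$, then $\int\psi\dd\mu<P(\psi)$ for every~$\mu$ in $\sM\setminus\{\delta_0\}$.
\end{keylemma}

In~\cite{CIR25} this is shown for all \textsc{H\"older} continuous potentials. We prove it only in~$\Sspace$, which is all that the theorems require.

\subsection{Notes and references}

The proof in~\cite{CIR25} produces the phase transition by estimating the partition functions of an induced map, block by block, and transferring the result to~$f$ with a \textsc{Bowen}-type formula. Its Key Lemma, which originates in~\cite{IR12}, is proved by building a free hyperbolic iterated function system from the natural extension. Analyticity is quoted from work that uses conformal measures and \textsc{Keller}'s spaces; \textsc{Coronel} and \textsc{Monardes} extend that approach to several neutral fixed points~\cite{CM26}. None of these constructions is needed here.

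\textsc{Coronel} and \textsc{Rivera-Letelier} proved, in \textsc{H\"older} spaces and without inducing, that a robustly maximizing~$\delta_0$ forces a phase transition \cite[Theorem~B]{CR25}. Part~3 of our proof of the Main Theorem is a version of this principle. Robustness is a hypothesis in that result, and we obtain it from Lemma~\ref{l:deletion}.

Our arguments have the following precedents. \textsc{Bissacot} and \textsc{Freire} shorten periodic orbits to localize maximizing measures on countable \textsc{Markov} shifts~\cite{BF14}. \textsc{Climenhaga} and \textsc{Thompson} produce pressure by altering a word in many places \cite[Proposition~3.1]{CT13}; see also~\cite{CC19}. The bound~\eqref{e:bounded} follows an argument of \textsc{Bowen}~\cite{Bow75}. The spectral estimate in~\S\ref{ss:analytic} is the one used for circle maps by \textsc{Bomfim} and \textsc{Fernandes}~\cite{BF23}. The estimate~\eqref{e:excursion} of a single excursion is essentially that of~\cite{CIR25}.

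\subsection{About the proof and the organization}

Suppose that $\varphi(0)=0$, that $\gamma\le\alpha$, and that $\ell(\varphi)<0$. Deleting a long excursion near~$0$ from a periodic orbit cannot decrease its \textsc{Birkhoff} sum~(\S\ref{s:deletion}). Hence~$\delta_0$ is maximizing as soon as it beats the measures supported at a definite distance from~$0$. This is an open condition, so~$\delta_0$ also maximizes $\varphi+\varepsilon x^\gamma$ for some $\varepsilon>0$. Thus $\int\varphi\dd\mu\le-\varepsilon\int x^\gamma\dd\mu$ for every~$\mu$ in~$\sM$, whereas \textsc{Ruelle}'s inequality gives $h_\mu\le(1+\alpha)\int x^\gamma\dd\mu$. Therefore $P(\beta\varphi)=0$ for large~$\beta$.

For the Key Lemma~(\S\ref{s:key}), we insert a~$0$ after one of the~$1$'s of a word. A word with~$N$ symbols~$1$ gives~$N$ words of comparable weight, and the total weight is bounded, so its own weight is $O(1/N)$.

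The preliminaries are in~\S\ref{s:prelim}, and the proofs of the theorems are in~\S\ref{s:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Words, pressure, and entropy}

Let $G\colon[0,2]\to[0,1]$ be the inverse of $x\mapsto x+x^{1+\alpha}$. The inverse branches of~$f$ extend to $[0,1]$ as $g_0(y)\coloneqq G(y)$ and $g_1(y)\coloneqq G(y+1)$. Put
\[
Df(x)\coloneqq1+(1+\alpha)x^\alpha,\qquad x_n\coloneqq g_0^n(1),\qquad J\coloneqq[x_1,1]=g_1([0,1]).
\]
The sequence $(x_n)_{n\ge0}$ decreases to~$0$, and $g_0^n(J)=[x_{n+1},x_n]$. From $x_n=x_{n+1}(1+x_{n+1}^\alpha)$ we get $x_{n+1}^{-\alpha}-x_n^{-\alpha}\to\alpha$, so
\begin{equation}\label{e:xn}
\alpha n\, x_n^\alpha\to1.
\end{equation}

For a word $w=w_1\cdots w_n$ in the symbols~$0$ and~$1$, of length $|w|=n$, and a potential~$\psi$, put
\[
g_w\coloneqq g_{w_1}\circ\cdots\circ g_{w_n}
\quad\text{and}\quad
S_w\psi\coloneqq\sum_{j=1}^n\psi\circ g_{w_j\cdots w_n}.
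\]
Then $S_{uv}\psi=S_u\psi\circ g_v+S_v\psi$. The \emph{itinerary} of a point records its visits to $[0,x_1]$ by~$0$ and to $(x_1,1]$ by~$1$. If the itinerary of~$x$ begins with~$w$, then the \textsc{Birkhoff} sum $S_n\psi(x)\coloneqq\sum_{j<n}\psi(f^j(x))$ equals $S_w\psi(f^n(x))$.

Since~$G$ is concave and $G(0)=0$, it maps an interval of length~$t$ to one of length at most~$G(t)$. So the intervals $g_w([0,1])$ with $|w|=n$, which tile $[0,1]$, have length at most~$x_n$. By the uniform continuity of~$\psi$,
\begin{equation}\label{e:osc}
\max_{|w|=n}\,(\max S_w\psi-\min S_w\psi)=o(n).
\end{equation}

Define a continuous map $\pi\colon\{0,1\}^\N\to[0,1]$ by $\{\pi(\omega)\}=\bigcap_n g_{\omega_1\cdots\omega_n}([0,1])$. Away from the sequences ending in~$10^\infty$, it is the inverse of the itinerary map and it conjugates the shift to~$f$. These exceptional sequences are countably many and not periodic, so no invariant measure charges them. Hence~$\pi$ induces a continuous, entropy-preserving bijection from the invariant measures of the full shift onto~$\sM$. It follows that~$\sM$ is compact, that $P(0)=\log2$, and that every potential has an equilibrium state. Moreover, the variational principle for the full shift \cite[Chapter~2]{Bow08} and~\eqref{e:osc} give
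\begin{equation}\label{e:pressure}
\sum_{|w|=n}\exp(S_w\psi(y))=\exp(nP(\psi)+o(n))\quad\text{uniformly for~$y$ in }[0,1].
\end{equation}
For $\psi=-\log Df$ the left side is $\sum_{|w|=n}g_w'(y)$, whose integral over $[0,1]$ is~$1$. Thus $P(-\log Df)=0$, which yields \textsc{Ruelle}'s inequality: For every~$\mu$ in~$\sM$,
\begin{equation}\label{e:ruelle}
h_\mu\le\int\log Df\dd\mu\le(1+\alpha)\int x^\alpha\dd\mu.
\end{equation}

\subsection{Bounded distortion}

\begin{lemm}\label{l:distortion}
For each $\gamma>0$ there is $D>0$ such that, for every~$\psi$ in~$\Sspace$, every word~$w$, and all~$y$ and~$z$ in~$J$,
\[
|S_w\psi(y)-S_w\psi(z)|\le D|\psi|_{1,\gamma}.
\]
\end{lemm}

\begin{proof}
Put $\rho(x)\coloneqq x^{\gamma-\alpha-1}+A$. We claim that, for a large constant $A>0$,
\begin{equation}\label{e:metric}
\tfrac12\gamma x^{\gamma-1}\le\rho(f(x))Df(x)-\rho(x)\quad\text{on }(0,1].
\end{equation}
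On $(0,x_1]$ the right side is at least
\[
x^{\gamma-\alpha-1}\big[(1+x^\alpha)^{\gamma-\alpha-1}(1+(1+\alpha)x^\alpha)-1\big],
\]
which is asymptotic to $\gamma x^{\gamma-1}$ at~$0$. So~\eqref{e:metric} holds on an interval $(0,\delta]$ independent of~$A$. On $[\delta,1]$ the right side is at least $A(1+\alpha)\delta^\alpha-x^{\gamma-\alpha-1}$, and the claim follows.

Evaluate~\eqref{e:metric} at $g_{w_j\cdots w_n}(y)$, multiply by $g_{w_j\cdots w_n}'(y)$, and sum over~$j$. The right side telescopes to $\rho(y)-\rho(g_w(y))g_w'(y)$, so $|(S_w\psi)'(y)|\le2|\psi|_{1,\gamma}\rho(y)$. Take $D\coloneqq2\int_J\rho$.
\end{proof}

\subsection{Analyticity of the pressure}\label{ss:analytic}

The next proposition is the input that \cite[\S2.5]{CIR25} quotes from the literature. We prove it so that nothing below depends on an earlier form of the Key Lemma.

\begin{prop}\label{p:analytic}
If~$\varphi$ is \textsc{H\"older} continuous and $P(\beta_0\varphi)>\beta_0\varphi(0)$, then $\beta\mapsto P(\beta\varphi)$ is real-analytic at~$\beta_0$.
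\end{prop}

We use two facts about a bounded operator~$\sL$ on a complex \textsc{Banach} space~$\sH$.
\begin{itemize}
\item[(H)] Suppose that the unit ball of~$\sH$ is totally bounded for a weaker norm~$\|\cdot\|$, and that $\|\sL^nh\|_\sH\le a_n\|h\|_\sH+R_n\|h\|$ for all~$n$ and~$h$. Then each spectral value of modulus greater than $\liminf a_n^{1/n}$ is an isolated eigenvalue of finite algebraic multiplicity~\cite{Hen93}.
\item[(K)] Suppose that~$\lambda$ is an isolated, algebraically simple eigenvalue of~$\sL$, and that~$\sL$ is perturbed holomorphically. Then, for small perturbations, the spectrum in a fixed disk around~$\lambda$ is a single point, which varies holomorphically \cite[VII.1.3]{Kat95}.
\end{itemize}

\begin{proof}
Let~$\tau$ in $(0,1]$ be a \textsc{H\"older} exponent of~$\varphi$, and let~$\sH$ be the space of complex $\tau$-\textsc{H\"older} functions on $[0,1]$, with seminorm~$|\cdot|_\tau$ and norm $\|\cdot\|+|\cdot|_\tau$. The operator
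$\sL_\beta h\coloneqq\sum_{i=0}^1(e^{\beta\varphi}h)\circ g_i$
on~$\sH$ depends holomorphically on~$\beta$. The inequality $P(\beta\varphi)>\beta\varphi(0)$ persists for real~$\beta$ near~$\beta_0$, and $P(\beta\varphi)$ is continuous in~$\beta$. By~(K), it is enough to show that, for such~$\beta$, the number $\lambda\coloneqq e^{P(\beta\varphi)}$ is an isolated, algebraically simple eigenvalue of $\sL\coloneqq\sL_\beta$. Put $\psi\coloneqq\beta\varphi$.

\partn{1} We have $\sL^nh=\sum_{|w|=n}e^{S_w\psi}\,h\circ g_w$ and $|S_w\psi|_\tau\le n|\psi|_\tau$, because $g_i'\le1$. Hence
\[
\|\sL^nh\|\le b_n\|h\|\quad\text{and}\quad|\sL^nh|_\tau\le a_n|h|_\tau+n|\psi|_\tau b_n\|h\|,
\]
where, by~\eqref{e:osc} and~\eqref{e:pressure},
\[
b_n\coloneqq\sum_{|w|=n}\|e^{S_w\psi}\|=\lambda^ne^{o(n)}
\quad\text{and}\quad
a_n\coloneqq\sum_{|w|=n}\|e^{S_w\psi}\|\,\|g_w'\|^\tau=e^{nP(\psi-\tau\log Df)+o(n)}.
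\]
Now $P(\psi-\tau\log Df)<P(\psi)$. Indeed, if~$\delta_0$ is an equilibrium state of $\psi-\tau\log Df$, then the left side is~$\psi(0)$; and every other measure gives $\log Df$ a positive integral. Since also $\|\sL^n1\|=\lambda^ne^{o(n)}$, the spectral radius is~$\lambda$. By~(H) and the \textsc{Arzel\`a--Ascoli} theorem, the spectral values of modulus~$\lambda$ are isolated eigenvalues of finite multiplicity. Let~$h$ be an eigenfunction for one of them, and put $h_0\coloneqq|h|$.

\partn{2} If $u\ge0$ is continuous and not identically zero, then $\sL^ku>0$ everywhere for all large~$k$, because~$u$ is positive on some $g_w([0,1])$ with $|w|=k$. The function $\sL h_0-\lambda h_0$ is nonnegative. If it were not zero, then for large~$k$ we would have $\sL(\sL^kh_0)\ge\lambda'\sL^kh_0>0$ with $\lambda'>\lambda$, and the spectral radius would exceed~$\lambda$. So $\sL h_0=\lambda h_0$, and $h_0>0$.

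Every real~$v$ in~$\sH$ with $\sL v\le\lambda v$ is a multiple of~$h_0$. Indeed, after subtracting such a multiple we have $\min v=0$; then $0\le\sL^kv\le\lambda^kv$ shows that~$\sL^kv$ vanishes somewhere for every~$k$, so $v=0$. Taking real and imaginary parts, we see that~$h_0$ spans the kernel of $\sL-\lambda$ and that $(\sL-\lambda)v=-h_0$ has no solution. Thus~$\lambda$ is algebraically simple.
\end{proof}

\section{The Key Lemma}\label{s:key}

In this section we prove the Key Lemma. Subtracting a constant, assume $P(\psi)=0$, and put $C\coloneqq D|\psi|_{1,\gamma}$. Let~$W_n$ be the set of words of length~$n$ beginning with~$1$, and put $Z_n\coloneqq\sum_{w\in W_n}\exp(S_w\psi)$.

\partn{1} For~$w$ in~$W_n$ we have $g_w(J)\subseteq J$, so concatenation gives $Z_{kn}\ge(\min_JZ_n)^k$ on~$J$. Letting $k\to+\infty$ and using~\eqref{e:pressure}, we get $\min_JZ_n\le1$. By Lemma~\ref{l:distortion},
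\begin{equation}\label{e:bounded}
Z_n\le e^C\quad\text{on~$J$, for every~$n$}.
\end{equation}

\partn{2} Inserting a~$0$ after a~$1$ turns a word~$u1v$ into~$u10v$. For~$y$ in~$J$ and $z\coloneqq g_v(y)$, both $g_{10}(z)$ and~$g_1(z)$ lie in~$J$, so
\begin{align*}
S_{u10v}\psi(y)-S_{u1v}\psi(y)
&=S_u\psi(g_{10}(z))-S_u\psi(g_1(z))+S_{10}\psi(z)-\psi(g_1(z))\\
&\ge-C-3\|\psi\|.
\end{align*}
If~$w$ in~$W_n$ contains the symbol~$1$ exactly~$N$ times, then the~$N$ possible insertions give distinct words of~$W_{n+1}$, since each lengthens a different block~$10^k$ of~$w$. By~\eqref{e:bounded},
\[
S_w\psi\le2C+3\|\psi\|-\log N\quad\text{on }J.
\]
Fix~$N$ so large that the right side is at most~$-1$.

\partn{3} We must show $\int\psi\dd\mu<0$ for $\mu\ne\delta_0$. Since $\psi(0)\le P(\psi)=0$, the ergodic decomposition lets us assume that~$\mu$ is ergodic. Every nonzero point visits $(x_1,1]$, so $q\coloneqq\mu((x_1,1])>0$. Take~$x$ in $(x_1,1]$ satisfying \textsc{Birkhoff}'s theorem for~$\psi$ and for the indicator of this interval, and let $0=t_0<t_1<\cdots$ be its times of visit to the interval. By part~2, the sum of~$\psi$ over the times in $[t_{jN},t_{(j+1)N})$ is at most~$-1$ for every~$j$. Therefore
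\[
\int\psi\dd\mu=\lim_{k\to+\infty}\frac{S_{t_{kN}}\psi(x)}{t_{kN}}\le\lim_{k\to+\infty}\frac{-k}{t_{kN}}=-\frac qN<0.
\]
This proves the Key Lemma.\qed

\section{Deleting long excursions}\label{s:deletion}

In this section we give a criterion for~$\delta_0$ to be a maximizing measure.

\begin{lemm}\label{l:deletion}
Let~$\psi$ in~$\Sspace$ satisfy $\psi(0)=0$, let~$D$ be as in Lemma~\ref{l:distortion}, and let~$m$ be in~$\N$. Suppose that:
\begin{enumerate}
\item[(a)] $S_{10^k}\psi\le-D|\psi|_{1,\gamma}$ on~$J$, for every $k\ge m$;
\item[(b)] $\int\psi\dd\nu\le0$ for every~$\nu$ in~$\sM$ supported in $[x_m,1]$.
\end{enumerate}
Then $\int\psi\dd\mu\le0$ for every~$\mu$ in~$\sM$.
\end{lemm}

\begin{proof}
For a nonempty word~$w$, let $p_w\coloneqq\pi(w^\infty)$ be the periodic point with itinerary~$w^\infty$. Its \textsc{Birkhoff} sum $s(w)\coloneqq S_w\psi(p_w)$ is unchanged by cyclic permutations of~$w$. It suffices to show that $s(w)\le0$ for every~$w$, because~\eqref{e:osc} then gives $n\int\psi\dd\mu\le\sup S_n\psi\le o(n)$.

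Suppose not, and let~$w$ be a shortest word with $s(w)>0$. It contains a~$1$, since $\psi(0)=0$. By~(b), the orbit of~$p_w$ enters $[0,x_m)$, so~$w^\infty$ contains~$m$ consecutive zeros. After a cyclic permutation, $w=v10^k$, where $k\ge m$ and~$v$ is empty or begins with~$1$. In particular, $p_w$ lies in~$J$. If~$v$ is empty, then~(a) contradicts $s(w)>0$. Otherwise $p_v$ and $g_{10^k}(p_w)$ also lie in~$J$, so Lemma~\ref{l:distortion} and~(a) give
\[
s(w)=S_v\psi(g_{10^k}(p_w))+S_{10^k}\psi(p_w)\le\big(s(v)+D|\psi|_{1,\gamma}\big)-D|\psi|_{1,\gamma}=s(v).
\]
This contradicts the minimality of~$w$.
\end{proof}

\section{Main Theorem and proof of Theorems~\ref{t:one} and~\ref{t:two}}\label{s:main}

We now state the Main Theorem of~\cite{CIR25}. We derive Theorems~\ref{t:one} and~\ref{t:two} from it in~\S\ref{ss:theorems} and prove it in~\S\ref{ss:main}.

\begin{maintheo}
Let~$\gamma$ be in $(0,\alpha]$, and let~$D$ be any constant for which Lemma~\ref{l:distortion} holds. Consider~$\varphi$ in~$\Sspace$, a number $c<0$, and~$n_0$ and~$m_0$ in~$\N$. Put $\theta\coloneqq1-\gamma/\alpha$ and $B\coloneqq D|\varphi|_{1,\gamma}+2n_0\|\varphi\|$, and assume
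\begin{gather}
x_n^\gamma>\tfrac12(\alpha n)^{-\gamma/\alpha}\quad\text{for every }n\ge n_0,\label{e:n0}\\
\varphi(x)-\varphi(0)\le cx^\gamma\quad\text{for every~$x$ in }[0,x_{n_0}],\label{e:local}\\
m_0>\begin{cases}
\big[2(n_0+1)^\theta+4\alpha^{\gamma/\alpha}\theta B/|c|\big]^{1/\theta}&\text{if }\gamma<\alpha;\\
(n_0+1)^2\exp(4\alpha B/|c|)&\text{if }\gamma=\alpha.
\end{cases}\label{e:m0}
\end{gather}
Then these properties are equivalent:
\begin{enumerate}
\item[1.] $\varphi$ has a phase transition in temperature.
\item[2.] $\delta_0$ is the only maximizing measure of~$\varphi$.
\item[3.] $\sup\{\int\varphi\dd\nu\colon\nu\in\sM,\ \supp(\nu)\subseteq[x_{m_0},1]\}<\varphi(0)$.
\end{enumerate}
Furthermore, \eqref{e:local}, \eqref{e:m0}, and property~3 are open conditions: For small $\varepsilon>0$, every~$\tvarphi$ with $\|\tvarphi-\varphi\|_{1,\gamma}<\varepsilon$ satisfies~\eqref{e:local} and~\eqref{e:m0} with $c+\varepsilon$ in place of~$c$, and has property~3 if~$\varphi$ does. When properties~1 and~2 hold, they hold robustly.
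\end{maintheo}

\begin{rema}
In~\cite{CIR25}, the integer~$m_0$ is the least one satisfying~\eqref{e:m0}, and~\eqref{e:local} is written as a strict inequality, which is possible only for $x>0$. The statement above includes that case, and openness has the meaning it has in the proof given there. The constant of \cite[Lemma~2.4]{CIR25} is an admissible~$D$, because the intervals $g_w((x_1,1])$ with $|w|=n$ are the components of $f^{-n}((x_1,1])$.
\end{rema}

\begin{rema}\label{r:exists}
If $\gamma\le\alpha$ and $\ell(\varphi)<0$, then by~\eqref{e:integrated} and~\eqref{e:xn} the hypotheses hold with $c=\ell(\varphi)/2$, a large~$n_0$, and a large~$m_0$.
\end{rema}

\subsection{Proof of Theorems~\ref{t:one} and~\ref{t:two}}\label{ss:theorems}

\begin{proof}[Proof of Theorem~\ref{t:one}]
We may assume $\varphi(0)=0$.

\partn{1} By~\eqref{e:integrated} and~\eqref{e:xn}, on~$J$ we have $S_{10^k}\varphi\ge\frac12\ell(\varphi)\sum_{j=1}^kx_{j+1}^\gamma-O(1)\to+\infty$. So for large~$k$ the average of~$\varphi$ on the orbit of~$p_{10^k}$ is positive.

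\partn{2} Apply the Main Theorem and Remark~\ref{r:exists}.

\partn{3} By Proposition~\ref{p:analytic}, there is $\beta>0$ with $P(\beta\varphi)=0$. By the Key Lemma, $\delta_0$ is the only maximizing measure. In view of item~1, it remains to exclude the cases where $\gamma>\alpha$, or $\gamma=\alpha$ and $\ell(\varphi)=0$. In both of them $\varphi(x)=o(x^\alpha)$, so~\eqref{e:xn} gives $\max_{k\le n}\max_J|S_{10^k}\varphi|=o(\log n)$. For $\psi=\beta\varphi$, each of the $n-1$ words $10^i10^j$ of length~$n$ then contributes at least~$n^{-o(1)}$ to~$Z_n$ on~$J$. This contradicts~\eqref{e:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Theorem~\ref{t:one}(3) gives $1\Rightarrow2$. If property~2 holds, then Theorem~\ref{t:one}(1), applied to $\varphi+\varepsilon x^\gamma$ for a small $\varepsilon>0$, gives $\ell(\varphi)\le-\varepsilon$. Property~3 then follows from Theorem~\ref{t:one}(2). The Main Theorem and Remark~\ref{r:exists} give $3\Rightarrow1$.
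\end{proof}

\subsection{Proof of the Main Theorem}\label{ss:main}

\partn{1} \emph{Openness.} If $\|\tvarphi-\varphi\|_{1,\gamma}<\varepsilon$, then by~\eqref{e:integrated} the functions $\tvarphi-\tvarphi(0)$ and $\varphi-\varphi(0)$ differ by less than~$\varepsilon x^\gamma$ at each $x>0$. So~$\tvarphi$ satisfies~\eqref{e:local} with $c+\varepsilon$, strictly for $x>0$. Condition~\eqref{e:m0} and property~3 are strict inequalities between continuous functions of $(c,\varphi)$, so they persist for small~$\varepsilon$.

\partn{2} \emph{Property~3 implies that~$\delta_0$ is maximizing.} We apply Lemma~\ref{l:deletion} with $\psi\coloneqq\varphi-\varphi(0)$ and $m\coloneqq m_0$. Property~3 gives hypothesis~(b). To check~(a), note that $m_0>n_0+1$ and that, by~\eqref{e:n0} and~\eqref{e:m0},
\[
\sum_{j=n_0+1}^{m_0}x_j^\gamma\ge\frac1{2\alpha^{\gamma/\alpha}}\int_{n_0+1}^{m_0}t^{-\gamma/\alpha}\dd t\ge\frac{B}{|c|}.
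\]
For $k\ge m_0$ and~$y$ in~$J$, we have $S_{10^k}\psi(y)=\psi(g_{10^k}(y))+\sum_{j=1}^k\psi(g_0^j(y))$. For $j\ge n_0$, the term $\psi(g_0^j(y))$ is at most~$cx_{j+1}^\gamma$ by~\eqref{e:local}. Each of the other~$n_0$ terms is at most~$2\|\varphi\|$. Thus
\begin{equation}\label{e:excursion}
S_{10^k}\psi(y)\le2n_0\|\varphi\|-B=-D|\psi|_{1,\gamma},
\end{equation}
which is~(a).

\partn{3} \emph{The implication $3\Rightarrow1$.} By part~1, for a small $\varepsilon>0$ the potential $\varphi+\varepsilon x^\gamma$ satisfies the hypotheses of the theorem and has property~3. By part~2, it is maximized by~$\delta_0$. Together with~\eqref{e:ruelle} and $x^\alpha\le x^\gamma$, this gives, for all~$\mu$ in~$\sM$ and $\beta>0$,
\[
h_\mu+\beta\int\varphi\dd\mu\le\beta\varphi(0)+(1+\alpha-\beta\varepsilon)\int x^\gamma\dd\mu.
\]
So $P(\beta\varphi)-\beta\varphi(0)$ vanishes for $\beta\ge(1+\alpha)/\varepsilon$. It tends to~$\log2$ as $\beta\to0^+$, so it is not real-analytic on $(0,+\infty)$.

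\partn{4} \emph{The implications $1\Rightarrow2\Rightarrow3$.} If property~1 holds, then Proposition~\ref{p:analytic} gives $\beta>0$ with $P(\beta\varphi)=\beta\varphi(0)$. The Key Lemma then gives $\int\varphi\dd\mu<\varphi(0)$ for every $\mu\ne\delta_0$, which is property~2. Property~2 implies property~3 because the invariant measures supported in $[x_{m_0},1]$ form a compact set that does not contain~$\delta_0$.

Finally, if~$\varphi$ has property~3, then by part~1 the equivalence just proved applies to every nearby potential. So properties~1 and~2 hold robustly.\qed

\end{document}
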